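\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\rm R}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title[Sharp bounds on the number of homotopy types]
{Sharp bounds on the number of homotopy types in a parametrized family of sets defined by quadratic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of closed semi-algebraic subsets of $\R^\ell$, given by a negation-free formula in $m$ polynomials which are quadratic in the $\ell$ variables and of degree at most $d$ in $k$ parameters. Basu and Kettner bounded the number of stable homotopy types in such a family by $(2^m\ell kd)^{O(mk)}$. We determine how large this number can be. For fixed $m\ge2$ and $k$ its maximum is $\Theta(d^k\ell^{mk})$, for all $d\le 2^{\ell/(64k)}$. For all $m,\ell\ge40$ and all $k,d$, the logarithm of the maximum is within absolute constant factors of
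\[
\min\{k\log(dB),\ \tfrac12m\ell^2\log B\},\qquad B=\tbinom{m+\ell}{m}.
\]
It is asymptotic to this quantity when $m$ and $\ell$ tend to infinity and one is of smaller order than the other. The upper bounds hold for homotopy types, and the lower bounds already for integral homology.
\end{abstract}
\maketitle

\section{Introduction}

Let $\R$ be a real closed field. A semi-algebraic set $S\subset\R^{\ell+k}$ can be viewed as a family of fibers $S_x\subset\R^\ell$, indexed by $x\in\R^k$. Only finitely many topological types occur in such a family, by the following theorem.

\begin{theorem}[Hardt \cite{Hardt}]\label{the:hardt}
The space $\R^k$ is a finite disjoint union of semi-algebraic sets over each of which the projection $S\to\R^k$ is semi-algebraically trivial.
\end{theorem}

The number of pieces obtained from cylindrical decomposition is doubly exponential. Basu and Vorobjov showed that a singly exponential bound holds if fibers are compared up to homotopy.

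\begin{theorem}[\cite{BV}]
If $S$ is defined by a Boolean formula in $m$ polynomials of degree at most $d$, then its fibers have at most $(2^\ell mkd)^{O(k\ell)}$ homotopy types.
\end{theorem}

\subsection{Semi-algebraic sets defined by quadratic inequalities}
Throughout the paper $m,\ell,k,d$ are positive integers and
\begin{equation}\label{eq:P}
\begin{gathered}
\cP=\{P_1,\dots,P_m\}\subset\R[Y_1,\dots,Y_\ell,X_1,\dots,X_k],\\
\deg_Y P_i\le2,\qquad \deg_X P_i\le d.
\end{gathered}
\end{equation}
A \emph{closed formula} is built from atoms $P_i\le0$, $P_i\ge0$, $P_i=0$ by conjunctions and disjunctions. The set it defines is called \emph{$\cP$-closed}. For these sets Basu and Kettner removed the exponential dependence on $\ell$, at the price of a weaker equivalence relation.

\begin{theorem}[\cite{BK}]\label{the:BK}
The fibers of a $\cP$-closed set have at most $(2^m\ell kd)^{O(mk)}$ stable homotopy types.
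\end{theorem}

In this paper we replace this estimate by matching upper and lower bounds. They give the exact exponents of $\ell$ and $d$, and they locate the point beyond which more parameters or a higher degree no longer increase the order of the logarithm of the count. They also show that, to this accuracy, it does not matter whether one counts homotopy types, stable homotopy types or homology groups.

\subsection{Prior and Related Work}
Barvinok \cite{Bar} proved that the Betti numbers of a set defined by few quadratic inequalities are polynomial in the dimension. Sharper and more general bounds appear in \cite{BK2,BPaR}. Lerario \cite{Ler} obtained the sharp bound $O(\ell)^{m-1}$ for intersections of $m$ quadrics in $\re\PP^\ell$. These results concern one set at a time and do not give the number of types. Intersections of two diagonal quadrics were classified by Wall \cite{Wall} and L\'opez de Medrano \cite{LdM}.

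We use several known ideas. Counting types by cutting the parameter space along a discriminant is the method of \cite{BV,BK}. Taking the lowest nonzero coefficient of a perturbed resultant is due to Canny \cite{Canny}. Lemma~\ref{lem:chain} extends Milnor's argument \cite{Milnor}, and Lemma~\ref{lem:regular} is a standard fact of piecewise smooth Morse theory (compare \cite{APS}). Lemma~\ref{lem:split} combines Agrachev's construction \cite{Agr} with the splitting of homology under sign changes used in \cite{LdM}.

\section{Main Results}

Let $N_{\rm h}$, $N_{\rm s}$ and $N_\Z$ denote the largest possible number of homotopy types, of stable homotopy types, and of isomorphism classes of graded integral homology groups among the fibers of a $\cP$-closed set, with $\cP$ as in \eqref{eq:P}. These are functions of $(m,\ell,k,d)$, and
\[
N_\Z\le N_{\rm s}\le N_{\rm h}.
\]
We write $N$ for any one of the three. Put
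\[
\mu=\min(m,\ell),\quad L=\max(m,\ell),\quad B=\binom{m+\ell}{m},\quad
D=\sum_{j\ge1}8^j\binom mj\binom{\ell+1}{j}.
\]

\begin{theorem}\label{the:upper}
For all $m,\ell,k,d$,
\[
N\le\min\Big\{(2dD+1)^k,\ (2D+1)^{m\binom{\ell+2}2}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{the:fixed}
If $m\ge2$, $\ell\ge\max(8m,128k)$ and $d\le2^{\ell/(64k)}$, then
\[
\Big(\frac{d}{2k^2}\Big(\frac{\ell}{8m}\Big)^{m}\Big)^{k}\le N\le\Big(d\,\Big(\frac{45\ell}{m}\Big)^{m}\Big)^{k}.
\]
In particular $N=\Theta(d^k\ell^{mk})$ in this range, for fixed $m$ and $k$.
\end{theorem}

\begin{theorem}\label{the:all}
Let $E=\min\{k\log(dB),\ \frac12m\ell^2\log B\}$.
\begin{enumerate}
\item There are absolute constants $c,C>0$ such that $cE\le\log N\le CE$ for all $m,\ell\ge40$ and all $k,d$.
\item If $\mu\to\infty$ and $L/\mu\to\infty$, then $\log N=(1+o(1))E$, uniformly in $k$ and $d$.
\end{enumerate}
\end{theorem}

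\begin{remark}
For $m=\ell$, Theorem~\ref{the:upper} gives $(2^{O(m)}d)^k$, whereas Theorem~\ref{the:BK} gives $2^{O(m^2k)}d^{O(mk)}$. Taking $k$ large in Theorem~\ref{the:all} counts the types of \emph{all} sets given by a closed formula in $m$ quadratic polynomials in $\ell$ variables. For a suitable formula there are $2^{\Theta(\ell^2\log\ell)}$ types when $m\ge40$ is fixed, and $B^{(1/2+o(1))m\ell^2}$ in the regime of part (2), and no formula gives more.
\end{remark}

\begin{remark}
Part (1) needs some lower bound on $m$ and $\ell$: there are only $O(\ell^2)$ types when $m=1$, and $O(m)$ when $\ell=1$. We have not optimized the value $40$. We leave open the order of $\log N$ for $\mu<40$ outside the range of Theorem~\ref{the:fixed}, and the leading constant when $m$ and $\ell$ are comparable. As in Theorem~\ref{the:BK}, strict inequalities are not allowed in the formula.
\end{remark}

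\section{Mathematical Preliminaries}

\subsection{Some Notation}
We write $[n]=\{1,\dots,n\}$, and $e_1,e_2,\dots$ for standard basis vectors. Homotopy equivalence is denoted by $\simeq$, and cohomology with compact supports by $H_c^*$. Let $\cV$ be the space of real polynomials of degree at most $2$ in $Y_1,\dots,Y_\ell$. Unused variables or polynomials can be added to a formula without changing any homotopy type.

\subsection{Reduction to the real numbers}
Fix a closed formula. Apply Theorem~\ref{the:hardt}, over the real algebraic numbers, to the family parametrized by all coefficients of the $m$ polynomials. This gives finitely many pieces of the coefficient space which serve for every $\R$. Whether two pieces have fibers of the same semi-algebraic homotopy type, stable type or homology does not depend on $\R$, and over $\re$ these notions agree with the topological ones \cite[Chapter III]{DK}. The existence of a polynomial map of degree at most $d$ whose image meets prescribed pieces is a first-order statement. So $N$ is independent of $\R$, and from now on $\R=\re$.

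\subsection{Monotone families}
We need the following standard fact (see \cite[Lemma 16.17]{BPR}).

\begin{lemma}\label{lem:mono}
Let $\mathcal K\subset\re^n\times[0,s_0]$ be compact and semi-algebraic, with fibers $K_s$ increasing in $s$. Then the inclusion $K_0\subset K_s$ is a homotopy equivalence for all small $s>0$.
\end{lemma}

\subsection{A resultant}
\begin{lemma}\label{lem:res}
For $1\le j\le\ell+1$ there is a homogeneous real polynomial $\Res(Q;u)$ on $\cV^j\times\re^j$, of degree at most $j2^j\binom{\ell+1}j$, with the following properties. The polynomial $\Res(\,\cdot\,;0)$ is not identically zero, and $\Res(Q;u)=0$ whenever there are $y\in\re^\ell$ and $w\in\re^j\setminus\{0\}$ with
\[
Q_1(y)=\dots=Q_j(y)=0,\qquad \sum_i w_i\nabla Q_i(y)=2\langle w,u\rangle\, y.
\]
\end{lemma}

\begin{proof}
Let $W$ be the complex vector space of systems of $\ell$ forms of bidegree $(1,1)$ and $j$ forms of bidegree $(0,2)$ on $\PP^{j-1}\times\PP^\ell$. Each point imposes $\ell+j$ independent linear conditions on $W$. So the incidence variety in $\PP^{j-1}\times\PP^\ell\times\PP(W)$ is irreducible of dimension $\dim\PP(W)-1$. Its class is $(\alpha+\beta+\gamma)^\ell(2\beta+\gamma)^j$, where $\alpha,\beta,\gamma$ are the hyperplane classes. The coefficient of $\alpha^{j-1}\beta^\ell\gamma$ is
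\[
e=j2^j\binom\ell j+j2^{j-1}\binom{\ell}{j-1},\qquad 0<e\le j2^j\binom{\ell+1}j .
\]
Pushing the class forward to $\PP(W)$, we see that the solvable systems form a hypersurface of degree at most $e$. It is defined over $\mathbb Q$.

Let $Q_i^h$ be the homogenization of $Q_i$ in degree $2$. Define $\Res(Q;u)$ by evaluating an equation of the hypersurface at the system
\[
\sum_iw_i(\partial_aQ_i^h-2u_iY_a)\quad(a\in[\ell]),\qquad Q_i^h\quad(i\in[j]),
\]
whose coefficients are linear in $(Q,u)$. The vanishing property is clear. Let $u=0$. By Euler's identity, a solution with $Y_0\ne0$ is a common zero at which the differentials of the $Q_i^h$ are dependent. A solution with $Y_0=0$ is such a point for their restrictions to $Y_0=0$. By Bertini's theorem neither exists for generic $Q$.
\end{proof}

\subsection{Chains of real algebraic sets}
The point of the next bound is that it does not depend on $n$.

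\begin{lemma}\label{lem:chain}
Let $g_1,\dots,g_n\in\re[X_1,\dots,X_k]$ have degree at most $\delta$, where $\delta\ge1$. The sets $Z_i=\{g_1=\dots=g_{i-1}=0,\ g_i\ne0\}$ have at most $(2\delta+1)^k$ connected components in total.
\end{lemma}

\begin{proof}
Let $V_i=\{g_1=\dots=g_i=0\}\cup\{\infty\}$, a subset of the sphere $V_0=\re^k\cup\{\infty\}$. Then $Z_i=V_{i-1}\setminus V_i$. Write $b(\cdot,\cdot)$ for the total Betti number mod $2$ of a pair.

We first show that $Z_i$ has at most $b(V_{i-1},V_i)$ components. Triangulate the pair. Its chain complex is a direct sum over the components of $Z_i$. Take a component, of dimension $e$. The local Euler characteristic of a real algebraic set at any of its points is odd \cite{Sul}, \cite[Section 11.2]{BCR}. So every open $(e-1)$-simplex of the component is a face of an even number of $e$-simplices. The sum of its $e$-simplices is therefore a nonzero relative homology class.

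Put $W=(1+|X|^2)^{\delta+1}$ and $F_i=\sum_{j\le i}\eta_jg_j^2/W$, extended by $0$ at $\infty$. Put $T_i=\{F_i\le c_i\}$, with $c_0=1$. The positive constants are chosen inductively. First take $\eta_i$ with $\eta_ig_i^2/W\le2^{-i-1}c_{i-1}$. Then, by Lemma~\ref{lem:mono}, take $c_i\le c_{i-1}/2$ such that $V_i\subset T_i$ is a homotopy equivalence. With these choices $F_n\le c_i/2$ on $V_i$.

By Sard's theorem there is an affine function $\lambda$ with $|\lambda/W|<c_n/8$ such that $F=F_n+\lambda/W$ is a Morse function on $\re^k$. Choose regular values $c_i'\in(5c_i/8,7c_i/8)$ and put $M_i=\{F\le c_i'\}$. Then $V_i\subset M_i\subset T_i$, and the composition
\[
(V_{i-1},V_i)\to(M_{i-1},M_i)\to(T_{i-1},T_i)
\]
is an isomorphism on homology. Hence $b(V_{i-1},V_i)\le b(M_{i-1},M_i)$. The set $F^{-1}[c_n',c_0']$ is compact in $\re^k$, so by the Morse inequalities $\sum_i b(M_{i-1},M_i)$ is at most the number of critical points of $F$. These are nondegenerate solutions of $k$ equations of degree at most $2\delta+1$, and B\'ezout's theorem completes the proof.
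\end{proof}

\subsection{Interpolation}
\begin{lemma}\label{lem:interp}
Let $d'=\max(1,\lfloor d/k\rfloor)$ and $M>0$. Given at most $(d')^k$ nonempty open sets $U_e\subset\re^p$, there is a polynomial map $\re^k\to\re^k\times\re^p$ of degree at most $d$ whose image meets $\{s\}\times U_e$ for every $s\in[0,M]^k$ and every $e$.
\end{lemma}

\begin{proof}
Index the sets by points $e\in[d']^k$. Lagrange interpolation gives a map $F:\re^k\to\re^p$ of degree at most $k(d'-1)$ with $F(e)\in U_e$. So $F$ sends a small cube centered at $e$ into $U_e$. Let $T(X)=A\prod_{i\in[d']}(X-i)$. For large $A$, the image of each of these cubes under $(T(X_1),\dots,T(X_k))$ contains $[0,M]^k$. Use this map together with $F$.
\end{proof}

\section{Proof of Theorem \ref{the:upper}}

\subsection{Proof Strategy}
The fibers may be singular and unbounded. Intersecting them with a large ball would add a quadric, and so raise the exponent of $\ell$ from $m$ to $m+1$. Instead we replace each fiber by a sublevel set of a penalty function, which is compact.

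The homotopy type of this model can change in two ways. One is a singularity of at most $m$ perturbed quadrics. The other is a tangency with a large sphere, and here we eliminate the radius of the sphere in favor of the Lagrange multiplier. Both events are then detected by resultants of at most $m$ quadrics. The leading coefficients of these resultants partition the parameter space, and Lemma~\ref{lem:chain} counts the pieces.

\subsection{A compact model of the fibers}
Fix a closed formula. For $P\in\cV^m$ let $S(P)\subset\re^\ell$ be the set it defines, and put $P_{-i}=-P_i$ and $P_0=0$. Write all atoms in the form $P_i\le0$, and replace conjunction by $\max$ and disjunction by $\min$. This gives a continuous function $f_P$ with $S(P)=\{f_P\le0\}$. For $a,b>0$ define
\[
\psi=\max(f_P,0)+b|y|^2-a,\qquad C(P,a,b)=\{\psi\le0\}.
\]
The function $\psi$ is a min-max combination of the polynomials
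\[
F_i=P_i+b|Y|^2-a,\qquad -m\le i\le m.
\]

\begin{lemma}\label{lem:model}
Let $P,H\in\cV^m$, with $|H_i|\le1+|Y|^2$ on $\re^\ell$ for all $i$. For all large $\rho$, then all small $t>0$, and then all small $\eps>0$,
\[
S(P)\simeq C(P+\eps H,\ t\rho+\eps,\ t-\eps).
\]
\end{lemma}

\begin{proof}
For large $\rho$, Theorem~\ref{the:hardt} shows that $S(P)\simeq S(P)\cap\{|y|^2\le\rho\}$. The compact sets $\{|y|^2\le\rho,\ \max(f_P,0)\le t(\rho-|y|^2)\}$ increase with $t$. At $t=0$ we get the truncated fiber, and for $t>0$ we get $C(P,t\rho,t)$. Finally, the sets in the statement increase with $\eps\in[0,t/2]$, because every $F_i$ is non-increasing in $\eps$. Apply Lemma~\ref{lem:mono} twice.
\end{proof}

Call $(P,a,b)$ \emph{regular} if there is no $y\in\re^\ell$ for which $0$ lies in the convex hull of $\{\nabla F_i(y)\mid F_i(y)=0\}$.

\begin{lemma}\label{lem:regular}
If $(P,a,b)$ is regular, then $C(P',a,b)\simeq C(P,a,b)$ for all $P'$ near $P$.
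\end{lemma}

\begin{proof}
Separation and a partition of unity give a smooth compactly supported vector field $v$ with $\langle v,\nabla F_i\rangle>0$ wherever $\psi=F_i=0$. Let $\psi'$ and $F_i'$ correspond to $P'$. All sets $\{\psi'\le1\}$ lie in the ball $b|y|^2\le a+1$. By compactness there is $\eta\in(0,1)$ such that, for all $P'$ near $P$, we have $\langle v,\nabla F_i'\rangle\ge\eta$ wherever $F_i'=\psi'$ and $|\psi'|\le\eta$.

Thus $\psi'$ decreases at rate at least $\eta$ along the flow of $-v$, as long as $|\psi'|\le\eta$. It follows that the inclusions between the sets $\{\psi'\le c\}$ with $|c|\le\eta$ are homotopy equivalences. The same holds for $\psi$. For $P'$ close enough to $P$,
\[
\{\psi\le-\eta/2\}\subset\{\psi'\le0\}\subset\{\psi\le\eta/2\}\subset\{\psi'\le\eta\}.
\]
Both compositions of two consecutive inclusions are homotopy equivalences, so all three inclusions are.
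\end{proof}

\subsection{Partitioning the parameter space}
Let $\mathcal J$ consist of the nonempty sets $J\subset\{\pm1,\dots,\pm m\}$ which have at most $\ell+1$ elements and contain no pair $\{i,-i\}$. Put $H_{-i}=-H_i$. By Lemma~\ref{lem:res} we can fix a small generic $H\in\cV^m$, satisfying the hypothesis of Lemma~\ref{lem:model}, such that for all $J\in\mathcal J$
\begin{equation}\label{eq:generic}
\Res\big((H_i-1-|Y|^2)_{i\in J};0\big)\ne0,\qquad \Res\big((H_i)_{i\in J};0\big)\ne0.
\end{equation}
Let $P(x)\in\cV^m$ be the specialization of $\cP$ at $x$, and let $\hat P=P(x)+\eps H$. Define
\begin{align*}
\Theta_1(x;\rho,t,\eps)&=\prod_{J\in\mathcal J}\Res\big((\hat P_i+(t-\eps)|Y|^2-t\rho-\eps)_{i\in J};0\big),\\
\Theta_2(x;u,\eps)&=\prod_{J\in\mathcal J,\ J\subset[m]}\ \prod_{i_0\in J}\Res\big((\hat P_i)_{i\in J};ue_{i_0}\big).
\end{align*}
The product $\Theta=\Theta_1(x;\rho,t,\eps)\,\Theta_2(x;t,\eps)$ has degree in $x$ at most
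\[
d\sum_{j\ge1}(2^j+j)\binom mj\,j2^j\binom{\ell+1}j\le dD.
\]
Order the monomials $\eps^\alpha t^\beta\rho^\gamma$ lexicographically by $(\alpha,\beta,-\gamma)$. Let $g_1(x),\dots,g_n(x)$ be the coefficients of $\Theta$ in this order, and let $Z_i$ be as in Lemma~\ref{lem:chain}. By \eqref{eq:generic} and homogeneity, the coefficient of the highest power of $\eps$ in $\Theta$ is a nonzero constant. So the $Z_i$ partition $\re^k$.

\begin{proposition}\label{prop:main}
The homotopy type of $S_x$ is constant on each connected component of each $Z_i$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a compact path in $Z_i$. Consider the first monomial with nonzero coefficient in each of the two factors of $\Theta$. Near a given $x$ these monomials can only move earlier in the order, while their product is constant on $\Gamma$. Hence each is constant on $\Gamma$. By compactness we get the following two statements, for all $x\in\Gamma$ simultaneously.
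\begin{enumerate}
\item[(A)] $\Theta_1(x;\rho,t,\eps)\ne0$ for all large $\rho$, then all small $t>0$, and then all small $\eps>0$.
\item[(B)] There is $u_0>0$ such that, for each $t>0$ and all small $\eps>0$, we have $\Theta_2(x;u,\eps)\ne0$ whenever $t/2\le|u|\le u_0$.
\end{enumerate}
Choose $\rho$ large, then $t$ small, then $\eps\le t/2$ small, so that (A) and (B) hold and Lemma~\ref{lem:model} applies at both ends of $\Gamma$. Put $a=t\rho+\eps$ and $b=t-\eps$. By Lemma~\ref{lem:regular} it suffices to show that $(\hat P,a,b)$ is regular for every $x\in\Gamma$.

Suppose not. By Carath\'eodory's theorem there are a point $y$, a set $J\subset\{-m,\dots,m\}$ with $\#J\le\ell+1$, and positive numbers $\omega_i$ ($i\in J$) with sum $1$, such that
\[
F_i(y)=0\quad(i\in J),\qquad\sum_{i\in J}\omega_i\nabla F_i(y)=0.
\]
If $J\in\mathcal J$, then $\Theta_1=0$, contrary to (A).

Otherwise $J$ contains $0$ or a pair $\{i,-i\}$. In both cases $b|y|^2=a$. Hence $|y|^2\ge\rho$, and $\hat P_i(y)=0$ for all $i\in J$. Set $\omega_i=0$ for $i\notin J$, and $w_i=\omega_i-\omega_{-i}\in[-1,1]$ for $i\in[m]$. Then
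\[
\sum_{i\in[m]}w_i\nabla\hat P_i(y)=-2by\ne0.
\]
Choose $i_0$ with $|w_{i_0}|$ maximal and put $u=-b/w_{i_0}$. Lemma~\ref{lem:res}, applied to the indices with $w_i\ne0$, gives $\Theta_2(x;u,\eps)=0$. Moreover $|u|\ge b\ge t/2$.

It remains to bound $|u|$ from above. The polynomial $\langle Y,\nabla\hat P_i\rangle-2\hat P_i$ has degree at most $1$. So, when $\hat P_i(y)=0$, we have $|\langle y,\nabla\hat P_i(y)\rangle|\le c(1+|y|)$, with $c$ depending only on $\Gamma$, $\cP$ and $H$. Taking the inner product of the last display with $y/w_{i_0}$ gives
\[
2|u|\,|y|^2\le mc(1+|y|).
\]
Since $|y|^2\ge\rho$, we have $|u|\le u_0$ if $\rho$ was chosen large enough. This contradicts (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:upper}]
Proposition~\ref{prop:main} and Lemma~\ref{lem:chain} give $N_{\rm h}\le(2dD+1)^k$. For the second bound, apply the first to the family whose parameters are the $m\binom{\ell+2}2$ coefficients of the polynomials, with $d=1$.
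\end{proof}

\section{Proof of Theorem \ref{the:fixed}}

\subsection{Topology of sets defined by diagonal quadrics}
In this subsection, coefficients lie in a field of characteristic different from $2$. Let $\Omega\subset\re^r$ be a closed $r$-simplex and let $h_0,\dots,h_s$ be affine functions on $\re^r$. Put
\[
P_\omega=h_0(\omega)+\sum_{j\in[s]}h_j(\omega)Y_j^2,\qquad U=\{y\in\re^s\mid P_\omega(y)<0\text{ for all }\omega\in\Omega\}.
\]
The $r+1$ inequalities at the vertices of $\Omega$ suffice to define $U$. For $I\subset[s]$ let $\sigma_I$ be the set of $\omega\in\Omega$ such that $h_0(\omega)\ge0$ and $I=\{j\in[s]\mid h_j(\omega)\ge0\}$.

\begin{lemma}\label{lem:split}
If $U\ne\emptyset$, then $\tilde H_{s-1-p}(U)\cong\bigoplus_IH_c^{p-\#I}(\sigma_I)$ for all $p$.
\end{lemma}

\begin{proof}
By Alexander duality the left side is $H_c^p(\re^s\setminus U)$. The set $W=\{(\omega,y)\in\Omega\times\re^s\mid P_\omega(y)\ge0\}$ maps properly onto $\re^s\setminus U$ with convex fibers. So this group equals $H_c^p(W)$, by the Vietoris--Begle theorem.

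Scaling $y$ shows that the open part of $W$ where $h_0<0$ is a product with $[1,\infty)$. So its $H_c^*$ vanishes, and we may discard it. The part $W_I$ of $W$ over $\sigma_I$ contains the closed subset $\sigma_I\times\re^I$. Scaling the coordinates outside $I$ shows that the complement of this subset is a product with $(0,1]$. Hence $H_c^p(W_I)\cong H_c^{p-\#I}(\sigma_I)$.

The group $\{\pm1\}^s$ acts on $W$ by changing the signs of the $y_j$. It acts on $H_c^*(W_I)$ through the product of the signs indexed by $I$. Filter by the closed invariant sets $\bigcup_{\#I\ge i}W_I$. Different sets $I$ give different characters, so all connecting maps in the resulting long exact sequences vanish.
\end{proof}

We apply this to a grid. Let $G_1,\dots,G_r\subset[0,\infty)$ be finite sets, each containing $0$ and some other point. Let $\Omega=\{\omega\ge0,\ \sum_a\omega_a\le\Lambda_0\}$ contain $G=\prod_aG_a$. Let $h_0,\dots,h_q$ be affine functions which are non-increasing in every coordinate. Define $U$ as above from
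\begin{equation}\label{eq:grid}
P_\omega=h_0(\omega)+\sum_{j\in[q]}h_j(\omega)Y_j^2+\sum_{a\in[r]}\sum_{g\in G_a}(\omega_a-g)\big(Y_{a,g}^2-{Y'}_{a,g}^2\big).
\end{equation}
There are $s=q+2\sum_a\#G_a$ variables.

\begin{lemma}\label{lem:grid}
The set $U$ is nonempty, and with $i_0=\sum_a\#G_a-r-1$,
\[
\sum_i\dim\tilde H_i(U)\,T^i=T^{i_0}\sum_{c\in G,\ h_0(c)\ge0}2^{\#\{a\,\mid\,c_a>0\}}\;T^{\#\{j\in[q]\,\mid\,h_j(c)<0\}}.
\]
\end{lemma}

\begin{proof}
For a point of $U$, take $Y_{1,g}=Y'_{1,0}$ large for one $g>0$, and all other variables zero.

The hyperplanes $\omega_a=g$ divide the closed orthant into relatively open boxes $\tau$. On $\tau$, exactly $\sum_a\#G_a+r-\dim\tau$ of the functions $\pm(\omega_a-g)$ are nonnegative. Each nonempty $\sigma_I$ is given by a box $\tau$ and a set $J\subset[q]$. It is the subset of
\[
\tau'=\{\omega\in\tau\mid h_j(\omega)<0\text{ for }j\in[q]\setminus J\}
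\]
on which $h_0$, the $h_j$ with $j\in J$, and $\Lambda_0-\sum_a\omega_a$ are nonnegative.

The set $O=\tau'\setminus\sigma_I$ is a finite union of open convex subsets of $\tau'$. The nonempty ones have a common point. Indeed, $\tau$ is closed under coordinatewise maxima, and all the strict inequalities involved persist when coordinates increase. So $O$ is empty or star-shaped. In the second case $H_c^*(O)\to H_c^*(\tau')$ is an isomorphism by Poincar\'e duality, and $H_c^*(\sigma_I)=0$.

Thus $\sigma_I$ contributes only when $\sigma_I=\tau'\ne\emptyset$, and it then contributes one class in degree $\dim\tau$. By monotonicity this happens exactly when $\tau$ is bounded and its top vertex $c$ satisfies $h_0(c)\ge0$ and $J=\{j\in[q]\mid h_j(c)\ge0\}$. The corresponding degree in Lemma~\ref{lem:split} is $p=\sum_a\#G_a+r+\#J$, so $s-1-p=i_0+q-\#J$. Finally, $c$ is the top vertex of $2^{\#\{a\mid c_a>0\}}$ bounded boxes.
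\end{proof}

\subsection{Counting the fibers}
\begin{proof}[Proof of Theorem~\ref{the:fixed}]
We have $D\le8^m\binom{m+\ell+1}{m}\le(8e(m+\ell+1)/m)^m$ and $m+\ell+1\le19\ell/16$. Since $m\ge2$, this gives $2dD+1\le d(45\ell/m)^m$, and the upper bound follows from Theorem~\ref{the:upper}.

For the lower bound put
\[
r=m-1,\quad n=\lfloor\ell/(4m)\rfloor\ge2,\quad M=n^r,\quad q'=\lfloor\ell/(4k)\rfloor,\quad q=2kq'.
\]
In \eqref{eq:grid} take $G_a=n^{a-1}\{0,\dots,n-1\}$, $h_0=0$, and $h_j=\theta_j-\sum_a\omega_a$ with $\theta_j\in[0,M)$. This uses $2rn+q\le\ell$ variables. Let $S_\theta$ be defined by the $m$ inequalities $P_v+1\le0$, where $v$ runs over the vertices of $\Omega$. By homogeneity $S_\theta\simeq U$.

The sum of the coordinates identifies $G$ with $\{0,\dots,M-1\}$. In Lemma~\ref{lem:grid}, the integer $i$ then carries a positive weight independent of $\theta$, and the exponent $\#\{j\mid\theta_j<i\}$. This exponent is non-decreasing in $i$. So the Betti numbers of $S_\theta$ determine it for every $i$, and hence determine the multiset $\{\lfloor\theta_j\rfloor\}$.

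We now let $\theta$ depend on the parameters. Put $M'=\lfloor M/(2k)\rfloor$. Since $M\ge rn\ge\ell/16\ge8k$, we have
\[
M'-1\ge\frac{M}{4k}\ge\frac{\ell}{64k},\qquad q'\ge\frac{\ell}{8k}.
\]
Choose $2k$ disjoint windows $[o,o+M')\subset[0,M)$ with $o\in\Z$. Assign $q'$ of the $\theta_j$ to each window, and two windows to each parameter $X_i$.

In the first window of $X_i$, use the values $o+T(X_i)+j/q'$ for $0\le j<q'$. As $T(X_i)$ runs through $[0,M'-1]$, they stay in the window and their integer parts form more than $q'(M'-1)$ multisets. In the second window there are $\binom{M'-1+q'}{q'}\ge2^{\min(M'-1,q')}\ge d$ possible multisets, and each occurs on a nonempty open subset of $\re^{q'}$.

Apply Lemma~\ref{lem:interp} with one parameter. It provides $T$ and the $\theta_j$ of the second window as polynomials of degree at most $d$ in $X_i$, such that at least $dq'(M'-1)$ pairs of multisets occur. The $k$ parameters vary independently, so
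\[
N_\Z\ge\big(dq'(M'-1)\big)^k\ge\Big(\frac{d\ell}{32k^2}\Big(\frac{\ell}{8m}\Big)^{m-1}\Big)^k\ge\Big(\frac{d}{2k^2}\Big(\frac{\ell}{8m}\Big)^{m}\Big)^k.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{the:all}}

\subsection{Proof Strategy}
We want the homology of a fiber to record about $\frac12m\ell^2$ independent integers, each ranging up to about $B$. There are too few Betti numbers for this, so we use torsion. The integers are stored as coefficients of the quadrics. The fiber has one piece for each address, and the Betti numbers of that piece record what is stored there. We multiply each piece by a space with $p$-torsion, where the prime $p$ depends on the address. This allows the pieces to be separated in homology.

\subsection{Sets with prescribed torsion}
\begin{lemma}\label{lem:moore}
Let $g\ge2$. There is a family of sets $\mathcal M_\zeta$, given by a closed formula in polynomials of total degree at most $2$ in $\zeta$ and further variables, with the following property. For each integer $1\le p\le g^4/2$ there is a number $\zeta_p$ such that $\mathcal M_{\zeta_p}$ has $H_0=\Z$, $H_1=\Z/p$ and no other homology. The formula can be chosen in either of two ways:
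\begin{enumerate}
\item[(a)] with $22$ polynomials and $8g+4$ further variables;
\item[(b)] with $24g+10$ polynomials and $12$ further variables.
\end{enumerate}
In case {\rm(b)} there are also $16g+2$ quadratic polynomials in $\zeta$ and $9$ new variables such that, for each $p$, a subset of them has exactly one common zero, and $\zeta=\zeta_p$ at this zero.
\end{lemma}

\begin{proof}
We first describe a self-map $\varphi$ of the unit circle in $\mathbb C$. It fixes $1$, and it stretches each of the upper and lower half circles monotonically over $g$ consecutive half turns.

(a) Take $\varphi(z)=z^g$. Put $u_1=z$, introduce $u_2,\dots,u_g,v\in\mathbb C$, and impose
\[
v=\sum_{a<g}u_{a+1}\bar u_a,\qquad\sum_{a<g}\big(|u_{a+1}|^2+|u_a|^2\big)=2\Rea(\bar zv).
\]
For $|z|=1$ the second equation says that $\sum_a|u_{a+1}-zu_a|^2=0$. So there is a unique solution, and it has $u_g=\varphi(z)$. This takes $3$ real polynomials and $2g$ new real variables.

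(b) Divide the circle into $2g$ equal arcs, starting at $1$. Map them alternately onto the upper and lower half circles by M\"obius automorphisms of the disc. Each arc is cut out by one linear inequality. On it, the relation $z'=\varphi(z)$ has the form $z'(\gamma z+\delta)=\alpha z+\beta$. A disjunction over the arcs takes $6g$ real polynomials and $2$ new real variables.

In either case use four copies of this formula to express $z_i=\varphi(z_{i-1})$ for $i\in[4]$. As $z_0$ runs along the upper half circle from $1$, the point $z_4$ makes $g^4$ half turns. Let $\zeta_p$ be the value of $\Rea z_0$ after $2p$ of them. Let $V$ be the Euclidean space of all these variables and one more real variable $t$. Define subsets of $V$ by
\begin{align*}
A&=\{|z_4|^2=1\},\\
C'&=\{t=0,\ |z_0|^2=1,\ \Ima z_0\ge0,\ \Rea z_0\ge\zeta,\ z_i=\varphi(z_{i-1})\ (i\in[4])\},\\
C''&=\{z_4=1,\ t=(1-\Rea z_0)(\Rea z_0-\zeta)\}.
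\end{align*}
For $\zeta=\zeta_p$, the set $C'$ is an arc and $C''$ is homeomorphic to a Euclidean space. They meet exactly in the two ends of the arc. So $C'\cup C''$ and $A$ are homotopy equivalent to circles, and the inclusion $C'\cup C''\subset A$ has degree $\pm p$. By the Mayer--Vietoris sequence,
\[
\mathcal M_\zeta=(A\times\{0\})\cup\big((C'\cup C'')\times[0,1]\big)\cup(V\times\{1\})
\]
has the required homology. Besides the four copies of $\varphi$, we have used $10$ polynomials and $4$ real variables.

For the last assertion take new variables $z_0',\dots,z_4'\in\mathbb C$ with $\Rea z_0'=\zeta$. Use the equation $z_4'=1$ and the $2g$ M\"obius equations for each of the four steps. These are $16g+2$ real polynomials. M\"obius maps are injective, so $z_4'=1$ and the appropriate equation at each step single out the orbit that defines $\zeta_p$.
\end{proof}

\subsection{Storing integers in homology}
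\begin{proposition}\label{prop:store}
Let $0<\kappa\le1/4$, and let $L$ be large enough in terms of $\kappa$. Let $n,r\ge2$ be integers with $r\le\mu-33$ and $5nr\le\kappa L$. Put
\[
L'=\lfloor(1-2\kappa)L\rfloor,\qquad K=n^r,\qquad
\nu=\begin{cases}r\binom{L'}2&\text{if }m\le\ell,\\[2pt] L'\binom r2&\text{if }m>\ell.\end{cases}
\]
Then $N_\Z\ge\min\{(d'K)^k,K^\nu\}$, where $d'=\max(1,\lfloor d/k\rfloor)$.
\end{proposition}

\begin{proof}
Call $\xi\in\re^\nu$ \emph{admissible} if all its entries lie in $\{0,\dots,K-1\}+(\frac14,\frac34)$. There is a polynomial map $\re^k\to\re^\nu$ of degree at most $d$ whose image contains admissible vectors with $\min\{(d'K)^k,K^\nu\}$ different integer parts $\lfloor\xi\rfloor$. For $k\ge\nu$ take a projection. For $k<\nu$ apply Lemma~\ref{lem:interp} to $\min\{(d')^k,K^{\nu-k}\}$ of the open cubes of admissible vectors in $\re^{\nu-k}$.

Fix a finite set $\Xi$ of such vectors, one for each integer part. It suffices to construct sets $S_\xi$, given by one closed formula in at most $m$ quadratic polynomials in at most $\ell$ variables, with coefficients affine in $\xi$, such that the homology of $S_\xi$ determines $\lfloor\xi\rfloor$ for $\xi\in\Xi$.

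Let $g=\lceil L^{4/5}\rceil$. Since $L$ is large, $40g+12\le\kappa L$, and by Chebyshev's estimate there are more than $L^3$ odd primes below $g^4/2$.

\medskip\noindent\emph{The case $m\le\ell$.}
We first read $r$ integers from one set. Let $\Lambda=4K^2$ and $G_a^0=n^{a-1}\{0,\dots,n-1\}$. For $\theta\in\re^r$ with entries in $\{0,\dots,K-1\}+(\frac14,\frac34)$, let $U_\theta$ be given by \eqref{eq:grid} with $q=r$ and
\[
G_a=G_a^0\cup(\Lambda+G_a^0),\qquad h_0=\Lambda-\sum_a\Big(1-\frac{\theta_a}{\Lambda}\Big)\omega_a,\qquad h_j=\frac\Lambda2-\sum_{a\ge j}\omega_a.
\]
These functions are non-increasing in each coordinate. Grid points with two or more coordinates $\ge\Lambda$ have $h_0<0$. Points of $G^0=\prod_aG_a^0$ have $h_j>0$ for all $j\in[r]$. At a point $\Lambda e_i+c$ with $c\in G^0$, exactly $i$ of $h_1,\dots,h_r$ are negative, and
\[
h_0=\theta_i-\sum_ac_a+\frac1\Lambda\sum_a\theta_ac_a.
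\]
The last term lies in $[0,\frac14)$. So $h_0\ge0$ at this point if and only if $\sum_ac_a\le\lfloor\theta_i\rfloor$.

By Lemma~\ref{lem:grid}, for each $i\in[r]$ the Betti number of $U_\theta$ in degree $i_0+i$ is a strictly increasing function of $\lfloor\theta_i\rfloor$. All its Betti numbers are the same over every field of characteristic different from $2$. Only finitely many $\theta$ will occur. By Theorem~\ref{the:hardt} we can therefore fix $\eps>0$ so that the closed inequalities $P_v+\eps\le0$, for the $r+1$ vertices $v$ of $\Omega$, define a set homotopy equivalent to $U_\theta$. Note that $\theta$ enters only the constant terms of the $P_v$, and does so affinely.

Next we define the addresses. Take variables $u\in\re^{L'}$ and $v_1,v_2$, and linear forms $s_j=\sum_{c\in[L']}c^ju_c$. Impose the nine equations
\[
s_0=2,\qquad\sum_cc^ju_c^2=s_j\quad(0\le j\le4),\qquad s_{j+2}-v_1s_{j+1}+v_2s_j=0\quad(0\le j\le2).
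\]
They imply $\sum_c(c^2-v_1c+v_2)^2u_c^2=0$, so $u$ has at most two nonzero entries. Since $\sum u_c=\sum u_c^2=2$, the solutions are exactly $u=e_a+e_b$, $v_1=a+b$, $v_2=ab$, for $a<b$.

Write $\xi=(\xi_{iab})$ with $i\in[r]$ and $a<b$ in $[L']$. Choose distinct odd primes $p_{ab}\le g^4/2$. Define $S_\xi$ by the conjunction of
\begin{itemize}
\item the nine equations above;
\item the inequalities $P_v+\eps\le0$, with $\theta_i$ replaced by $\sum_{a<b}\xi_{iab}u_au_b$;
\item the equation $\zeta=\sum_{a<b}\zeta_{p_{ab}}u_au_b$;
\item the formula for $\mathcal M_\zeta$ from Lemma~\ref{lem:moore}(a).
\end{itemize}
This uses $r+33\le m$ quadratic polynomials and $L'+(4n+1)r+8g+7\le\ell$ variables. With $\theta^{ab}=(\xi_{iab})_{i\in[r]}$ we have
\[
S_\xi\simeq\coprod_{a<b}U_{\theta^{ab}}\times\mathcal M_{\zeta_{p_{ab}}}.
\]
By the K\"unneth formula, the Poincar\'e polynomials of $S_\xi$ over $\mathbb F_{p_{ab}}$ and over $\mathbb Q$ differ by $T+T^2$ times that of $U_{\theta^{ab}}$. So the integral homology of $S_\xi$ determines every $\lfloor\xi_{iab}\rfloor$.

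\medskip\noindent\emph{The case $m>\ell$.}
Now write $\xi=(\xi_{iab})$ with $i\in[L']$ and $a<b$ in $[r]$. For small $\eps>0$ let $A_{ab}\subset\re^r$ be the set of points
\[
y_c=1+\eps j_c\quad(c\in\{a,b\}),\qquad y_c=-\eps j_c\quad(c\notin\{a,b\}),
\]
with $j\in\{0,\dots,n-1\}^r$. All the $A_{ab}$ are defined by closed formulas in the same $2nr$ linear polynomials. For $i\in[L']$ put
\[
Q_i=\eps^{-1}\sum_{c\in[r]}n^{c-1}Y_c(Y_c-1)-\sum_{a<b}\xi_{iab}Y_aY_b.
\]
On $A_{ab}$ we have $Q_i=\sum_cn^{c-1}j_c-\xi_{iab}+O(\eps)$. So, for a fixed small $\eps$ and all $\xi\in\Xi$, the set $A_{ab}\cap\{Q_i\le0\}$ has exactly $\lfloor\xi_{iab}\rfloor+1$ points.

Choose distinct primes $p_{iab}\le g^4/2$, and use Lemma~\ref{lem:moore}(b). Let $S_\xi$ be given by the formula for $\mathcal M_\zeta$, together with the disjunction over all $(i,a,b)$ of the conditions
\[
y\in A_{ab},\qquad Q_i(y)\le0,\qquad\zeta=\zeta_{p_{iab}}.
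\]
The last condition is expressed through the final assertion of that lemma. This uses $L'+2nr+40g+12\le m$ polynomials and $r+22\le\ell$ variables. The set $S_\xi$ is a disjoint union of copies of the sets $\mathcal M_{\zeta_p}$, and
\[
H_1(S_\xi;\Z)\cong\bigoplus_{i,\ a<b}(\Z/p_{iab})^{\lfloor\xi_{iab}\rfloor+1}.
\]
This group determines $\lfloor\xi\rfloor$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{the:all}]
Put $\beta=1+L/\mu\ge2$. Then
\[
\beta^\mu\le B\le(e\beta)^\mu,\qquad L\le\min(B,\mu\beta),\qquad D\le8^{\mu+1}\binom{m+\ell+1}m\le8^{\mu+1}\beta B.
\]
So $\log(3D)=O(\log B)$. In the regime of part (2) we have $\log(3D)\le(1+o(1))\log B$, $\log B\sim\mu\log\beta$ and $\log L=o(\log B)$. Both upper bounds now follow from Theorem~\ref{the:upper}.

For the lower bounds we use Proposition~\ref{prop:store}. If $k\ge\nu$, it gives $\log N\ge\nu\log K$. If $k<\nu$, then $2k\le L^3$, so $d'\ge\max(1,d/L^3)$. In both cases
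\begin{equation}\label{eq:final}
\log N\ge\min\big\{k\log\big(K\max(1,d/L^3)\big),\ \nu\log K\big\}.
\end{equation}

(1) If $L$ is below an absolute constant, then $E$ is bounded, and $N\ge2$ as the family $Y_1^2\le X_1$ shows. Otherwise take
\[
\kappa=\tfrac14,\qquad r=\min(\mu-33,\lfloor L/40\rfloor),\qquad n=\lfloor L/(20r)\rfloor.
\]
Then $r\ge\max(2,\mu/80)$ and $n\ge\max(2,L/(40\mu))$. Hence $\log K\ge c_1\log B$ and $\nu\ge c_1m\ell^2$ for an absolute constant $c_1\in(0,1)$. Also
\[
\log\max(1,d/L^3)\ge\tfrac{c_1}{4}(\log d-3\log B).
\]
So the first term in \eqref{eq:final} is at least $\frac{c_1}4k\log(dB)$, and the second is at least $c_1^2m\ell^2\log B$.

(2) Fix $\kappa$, and take $r=\mu-33$ and $n=\lfloor\kappa L/(5r)\rfloor$. Then $\log K\sim\log B$ and $\nu\ge((1-2\kappa)^2-o(1))\,m\ell^2/2$. Since $\log L=o(\log B)$, inequality \eqref{eq:final} gives $\log N\ge((1-2\kappa)^2-o(1))E$, uniformly in $k$ and $d$. Now let $\kappa\to0$.
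\end{proof}

\end{document}
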